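\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{corointro}[theointro]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hf}{\widehat{\mathbb{H}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\Of}{\mathscr{O}}
\newcommand{\Lf}{\mathscr{L}}
\newcommand{\Mf}{\mathscr{M}}
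\newcommand{\XG}{\mathfrak{X}}
\newcommand{\BT}{\mathcal{BT}}
\newcommand{\Kb}{{\breve K}}

\title{A short proof of the equation for the first cover\\ of Drinfeld's symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Junger gave a global Kummer equation for the first cover $\Sigma^1$ of Drinfeld's symmetric space. We prove it again, in every dimension and over $\Kb$, by comparing two divisors on the semistable model. One is read off from the Lie algebra of the universal formal module, and the other is given by a telescoping sum of lattice indices. The proof needs no computation of the Picard group, unit group or \'etale cohomology of the symmetric space. It also avoids the action of $\GL_{d+1}$, Raynaud's classification, and the equation above a vertex due to Teitelbaum and Wang.
\end{abstract}

\tableofcontents

\section*{Introduction}

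Fix a finite extension $K$ of $\mathbb{Q}_p$, with uniformizer $\varpi$ and residue field $\F_q$, and an integer $d\ge1$. Put $N=q^{d+1}-1$ and $\tilde N=N/(q-1)$. Removing the $K$-rational hyperplanes from $\PP^d$ leaves a rigid space $\HH^d_K$. Over the completed maximal unramified extension $\Kb$, this space carries Drinfeld's tower of finite \'etale covers \cite{Dr}, whose first level $\Sigma^1$ is a $\mu_N$-torsor. An equation for $\Sigma^1$ above one vertex of the Bruhat--Tits building was found by Teitelbaum \cite{Te} for $d=1$ and by Wang \cite{Wa} in general. Pan \cite{Pa} treated an edge when $d=1$ and $K=\mathbb{Q}_p$. Junger \cite{Ju} then obtained an equation on the whole space, and our aim is to give a simpler proof of his result.

We need some notation. For an invertible function $f$ on a rigid space $X$, let $X(f^{1/N})$ be the $\mu_N$-torsor $T^N=f$. Let $\Lambda=\OC_K^{d+1}$, call the elements of $\Lambda\setminus\varpi\Lambda$ unimodular, and write $l_a=a_0z_0+\dots+a_dz_d$ for $a\in K^{d+1}$. The affinoids
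\[
\bar U_n=\{z:\ |l_a(z)|\ge|\varpi|^n\max_i|z_i|\ \text{ for all unimodular }a\}\qquad(n\ge0)
\]
form an increasing admissible covering of $\HH^d_K$ \cite[\S1]{SS}. Choose a set $S_n$ of unimodular representatives of $\PP^d(\OC_K/\varpi^{n+1})$ and put
\[
u_n=\prod_{a\in S_n}(l_a/z_0)^{q^n}.
\]

\begin{theointro}[Junger]\label{thA}
Let $L$ be a complete field with $\Kb\subset L\subset C=\widehat{\bar K}$. There exist functions $u\in\Of^*(\HH^d_L)$ such that
\begin{equation}\label{cong}
u|_{\bar U_{n,L}}\equiv u_n \pmod{\Of^*(\bar U_{n,L})^{\tilde N}}\qquad\text{for all }n\ge0.
\end{equation}
For every such $u$ there is an isomorphism of $\mu_N$-torsors
\[
\Sigma^1_L\cong\HH^d_L\big((\varpi u^{q-1})^{1/N}\big).
\]
In particular, for $L=C$ we have $\Sigma^1_C\cong\HH^d_C\big((u^{q-1})^{1/N}\big)$.
\end{theointro}

The case $L=C$ is the main theorem of \cite{Ju}, and the case $L=\Kb$ is its refinement in \cite[\S4.3]{Ju}. The proof given there has three stages. It computes $\mathrm H^1_{\text{\'et}}(\HH^d_\Kb,\mu_N)$ from the vanishing of the Picard group and the description of all invertible functions \cite{J1,J2}. It then finds the classes invariant under $\GL_{d+1}(\OC_K)$. Finally it identifies $\Sigma^1$ among them by Wang's equation, which itself rests on Raynaud's classification \cite{Ra}, on the Picard groups of two formal charts, and on a second invariance argument.

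We replace these stages by one criterion. An invertible function $w$ on $\HH^d_\Kb$ has constant absolute value $|\varpi|^{\ord_s(w)}$, with $\ord_s(w)\in\Z$, above each vertex $s$ of the building.

\begin{theointro}\label{thB}
Let $w\in\Of^*(\HH^d_\Kb)$. Suppose that $\ord_{[M]}(w)\equiv[M:\Lambda]\pmod N$ for every lattice $M\supset\Lambda$. Then $\Sigma^1\cong\HH^d_\Kb(w^{1/N})$ as $\mu_N$-torsors.
\end{theointro}

The reason is as follows. Locally on the semistable model, where $x_0\cdots x_d=\varpi$, the cover has an equation $y^N=\varepsilon\,x_0x_1^q\cdots x_d^{q^d}$ with $\varepsilon$ a unit (Proposition~\ref{local}). There is no need to determine $\varepsilon$. If $w$ has the same exponents modulo $N$, the two covers differ by an \'etale $\mu_N$-torsor on the whole formal model, and such a torsor is trivial (Proposition~\ref{rigid}). Theorem~\ref{thA} is thereby reduced to a count of lattice points (Lemma~\ref{count}).

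\begin{rem}
Several ingredients come from earlier work.
\begin{itemize}
\item We quote the classical description of the building and the formal model (\S\ref{model}) and Drinfeld's theorem, which defines $\Sigma^1$ (\S\ref{modular}). The model and Drinfeld's theorem are also the starting point of \cite{Ju}. Everything else is proved below.
\item The relations in Proposition~\ref{local} are those of Raynaud \cite{Ra}. Comparing them with the Lie algebra is the method of \cite{Te,Wa,Pa} and \cite[\S3.1]{Ju}. The monomial above appears, with other indices, in \cite[\S6.2]{Ju}, where Theorem~\ref{thA} is used to find $\varepsilon$. We give a direct proof of the small part of this theory that we need.
\item Proposition~\ref{rigid} is a standard argument with the dual complex, for which we claim no novelty. For $d=1$, line bundles on the formal model are studied in \cite{Te,Pa,J3}. A different approach for $d=1$, through equivariant line bundles with connection, is that of \cite{AW}.
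\item The differences of the integers $\ord_s$ along edges form the van der Put transform \cite{Ge}. Infinite products like that of Lemma~\ref{exist} are the usual way to construct invertible functions; compare \cite{Ge,J2}.
\end{itemize}
Our contribution is the route through Theorem~\ref{thB} and Lemma~\ref{count}.
\end{rem}

One of the applications in \cite{Ju} also follows at once. Let $\XG$ be the universal formal module, and let $\Lf_0,\dots,\Lf_d$ be the eigensheaves of the augmentation ideal of $\XG[\Pi_D]$ defined in \S\ref{seclocal}.

\begin{corointro}[Junger]\label{corC}
The line bundle $\Lf_0\otimes\dots\otimes\Lf_d$ on the formal model over $\OC_\Kb$ is trivial.
\end{corointro}

\subsection*{Conventions}

A subscript $L$ denotes extension of scalars. We view $\mu_N$ as a constant subgroup of $\OC_\Kb^*$. We use repeatedly that $N$ is prime to $p$ and that $q^{d+1}\equiv1\pmod N$. In particular $q^{i}\in\Z/N$ makes sense for $i\in\Z/(d+1)$.

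\section{Drinfeld's symmetric space}

\subsection{The building and the formal model}\label{model}

The vertices of the building $\BT$ are the homothety classes $[M]$ of lattices in $K^{d+1}$. Its simplices are given by the chains $\varpi M_k\subsetneq M_0\subsetneq\dots\subsetneq M_k$. It is contractible \cite{BT}.

Normalize the Haar measure by $\vol(\Lambda)=1$. Each vertex $s$ has exactly one representative of volume $q^i$ with $0\le i\le d$, and we write $i=i(s)$. Since homotheties multiply volumes by powers of $q^{d+1}$,
\begin{equation}\label{type}
q^{i([M])}\equiv[M:\Lambda]\pmod N\qquad\text{if }M\supset\Lambda.
\end{equation}

For $a\ne0$ let $v_M(a)=\max\{k:a\in\varpi^kM\}$. The tube above $s=[M]$ is the nonempty affinoid $\HH_s\subset\HH^d_\Kb$ defined by
\begin{equation}\label{tube}
|l_a/l_b|=|\varpi|^{v_M(a)-v_M(b)}\qquad(a,b\in K^{d+1}\setminus\{0\}).
\end{equation}

We write a maximal simplex as $\sigma=\{s_0,\dots,s_d\}$, where $s_i=[M_i]$, $\vol(M_i)=q^i$ and $M_{-1}:=\varpi M_d\subset M_0\subset\dots\subset M_d$. Choose $f_i\in M_i\setminus M_{i-1}$ for $0\le i\le d$, put $f_{d+1}=\varpi^{-1}f_0$, and set
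\[
x_i=l_{f_i}/l_{f_{i+1}}\qquad(0\le i\le d).
\]
Then $x_0\cdots x_d=\varpi$. The integer $v_{M_j}(f_i)$ is $0$ for $i\le j$ and $-1$ for $i>j$. Hence on $\HH_{s_j}$ we have $|x_j|=|\varpi|$, and $|x_i|=1$ for $i\neq j$.

Let $\Hf$ be Deligne's semistable formal model of $\HH^d_\Kb$, which is flat over $\OC_\Kb$. We use the following parts of its classical description \cite{Mu,Ku}; see also \cite{It,Va}.
\begin{enumerate}
\item[(a)] $\Hf$ is covered by open charts $\Spf\hat A_\sigma$ indexed by the maximal simplices. Here $\hat A_\sigma$ is the $\varpi$-adic completion of
\[
\OC_\Kb[x_0,\dots,x_d,1/P_\sigma]/(x_0\cdots x_d-\varpi),
\]
for a polynomial $P_\sigma$ with constant term $1$. The generic fibre of the chart contains $\HH_s$ for each $s\in\sigma$.
\item[(b)] The irreducible components $Y_s$ of the special fibre are indexed by the vertices. Those meeting $\Spf\hat A_\sigma$ are the $Y_{s_i}$, and there $Y_{s_i}$ has equation $x_i=0$. An intersection of components is nonempty exactly when the corresponding vertices form a simplex, and it is then connected.
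\item[(c)] Each $Y_s$ is the smooth variety obtained from $\PP^d_{\bar\F_q}$ by blowing up the $\F_q$-rational points, then the strict transforms of the rational lines, and so on. In particular $Y_s\to\PP^d_{\bar\F_q}$ is an isomorphism over the complement of a closed subset of codimension at least $2$.
\end{enumerate}

\subsection{Orders of invertible functions}

\begin{lem}\label{order}
Let $f\in\Of^*(\HH^d_\Kb)$. For each vertex $s$ there is an integer $\ord_s(f)$ such that $|f|=|\varpi|^{\ord_s(f)}$ on $\HH_s$. On the chart attached to $\sigma$,
\[
f\in\hat A_\sigma^*\cdot\prod_{i=0}^d x_i^{\ord_{s_i}(f)}.
\]
\end{lem}

\begin{proof}
By (a), each $x_i$ is a nonzerodivisor of $\hat A_\sigma$ and $\hat A_\sigma/(x_i)$ is a domain. After multiplying $f$ by a power of $\varpi$, we have $fg=\varpi^k=(x_0\cdots x_d)^k$ with $f,g\in\hat A_\sigma$. Each prime factor on the right divides $f$ or $g$ and can be cancelled. Doing so repeatedly gives $f=\varepsilon\prod x_i^{m_i}$ with $\varepsilon\in\hat A_\sigma^*$. Then $|f|=|\varpi|^{m_j}$ on $\HH_{s_j}$.
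\end{proof}

\subsection{Torsion line bundles on the formal model}

\begin{prop}\label{rigid}
Let $\Mf$ be a line bundle on $\Hf$ and $\theta:\Mf^{\otimes N}\to\Of_{\Hf}$ an isomorphism. Then $\Mf$ has a global section $t$ with $\theta(t^{\otimes N})=1$.
\end{prop}

\begin{proof}
We first solve the equation on one component $Y_s$. Let $m$ be a nonzero rational section of $\Mf|_{Y_s}$. The divisor of the rational function $\theta(m^{\otimes N})$ is divisible by $N$ on $Y_s$, hence also on $\PP^d_{\bar\F_q}$ by (c). By unique factorization of polynomials over the algebraically closed field $\bar\F_q$, this function equals $h^N$ for a rational function $h$. Then $t_s=m/h$ satisfies $\theta(t_s^{\otimes N})=1$. It has no zeros or poles on the smooth variety $Y_s$, so it generates $\Mf|_{Y_s}$.

If $s$ and $s'$ are adjacent, $Y_s\cap Y_{s'}$ is connected, so the ratio $t_s/t_{s'}$ on it is a constant $\zeta_{ss'}\in\mu_N$. The three components attached to a triangle have a common point, so $(\zeta_{ss'})$ is a simplicial $1$-cocycle on $\BT$. It is a coboundary because $\BT$ is contractible. After multiplying the $t_s$ by roots of unity, we may assume that they agree on all intersections.

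The solutions of $\theta(t^{\otimes N})=1$ form a finite \'etale $\mu_N$-torsor $Z\to\Hf$. For $\zeta\in\mu_N$, let $Z_\zeta\subset Z$ be the union over $s$ of the images of the sections $\zeta t_s:Y_s\to Z$. These $N$ subsets cover $Z$. They are disjoint because the $t_s$ agree, and closed because the family $(Y_s)$ is locally finite. So $Z_1$ is an open and closed formal subscheme of $Z$. It is finite \'etale of degree one over $\Hf$, and thus gives the section $t$.
\end{proof}

\section{The first cover}

\subsection{The modular interpretation}\label{modular}

Let $\OC_D$ be the maximal order in the division algebra of invariant $1/(d+1)$ over $K$. It is generated by $\OC_K[\mu_N]$ and an element $\Pi_D$, with $\Pi_D^{d+1}=\varpi$ and $\Pi_D\zeta=\zeta^q\Pi_D$ for $\zeta\in\mu_N$. We recall Drinfeld's theorem \cite{Dr}; see also \cite[Chapter 3]{RZ}, \cite{Va}, and \cite{BC} for $d=1$.

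\begin{theo}[Drinfeld]\label{drinfeld}
The formal scheme $\Hf$ is the moduli space of special formal $\OC_D$-modules of $\OC_K$-height $(d+1)^2$, rigidified modulo $\varpi$ by a quasi-isogeny of height zero from a fixed such module over $\bar\F_q$. The Lie algebra of the universal module $\XG$ is a sum of line bundles
\[
\Lie\XG=\bigoplus_{i\in\Z/(d+1)}T_i,
\]
where $\zeta\in\mu_N$ acts on $T_i$ by $\zeta^{q^{-i}}$. On $\Spf\hat A_\sigma$ the $T_i$ have bases in which $\Pi_D:T_i\to T_{i+1}$ is multiplication by $x_i$.
\end{theo}

The description of $\Lie\XG$ is part of the construction of Drinfeld's isomorphism, which identifies it with the tautological chain of line bundles on Deligne's model. On a chart, $T_i$ is spanned by the forms $l_a$ with $a\in M_i$ and has basis $l_{f_i}$. The maps $\Pi_D$ come from the inclusions $M_i\subset M_{i+1}$ and from $\varpi:M_d\to M_0$.

The kernel $\XG[\Pi_D]$ is finite locally free of rank $q^{d+1}$ over $\Hf$. Its generic fibre is \'etale, and $\Sigma^1$ is by definition the complement of the zero section in that generic fibre. It is a torsor over $\HH^d_\Kb$ under $(\OC_D/\Pi_D)^*=\mu_N$.

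\subsection{Local description of \texorpdfstring{$\XG[\Pi_D]$}{the torsion subgroup}}\label{seclocal}

Say that a function $y$ on $\XG[\Pi_D]$ or on $\Sigma^1$ has \emph{weight} $k\in\Z/N$ if $y\circ\zeta=\zeta^ky$ for all $\zeta\in\mu_N$. The augmentation ideal $\mathcal I$ of $\XG[\Pi_D]$ is the direct sum of its weight spaces, which are therefore locally free. On the generic fibre, $\mathcal I$ becomes the sheaf of functions on the torsor $\Sigma^1$. Since $\Hf$ is flat, each weight space has rank one, and its local generators are invertible as functions on $\Sigma^1$. For $i\in\Z/(d+1)$, let $\Lf_i\subset\mathcal I$ be the space of weight $q^{-i}$.

\begin{prop}\label{local}
Let $\Spf A\subset\Spf\hat A_\sigma$ be an open subset on which each $\Lf_i$ has a generator $y_i$. Then $y_{i+1}^q=c_iy_i$ with $c_i\in x_iA^*$. Consequently, as a function on $\Sigma^1$,
\begin{equation}\label{mono}
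y_0^N\in A^*\cdot x_0x_1^q\cdots x_d^{q^d}.
\end{equation}
\end{prop}

\begin{proof}
As $y_{i+1}^q$ has weight $q^{-i}$, it equals $c_iy_i$ for some $c_i\in A$. Let $I=\mathcal I(\Spf A)$. We compute $I/I^2$ in two ways.

First, $I/I^2$ is the cokernel of $\Pi_D$ acting on the cotangent space $\bigoplus T_i^\vee$ of $\XG$. By Theorem~\ref{drinfeld}, its part of weight $q^{-i}$ is isomorphic to $A/x_iA$, and no weights other than the $q^{-i}$ occur.

In particular the $y_i$ generate $I/I^2$. The ideal $I$ is nilpotent modulo $\varpi$ because $\XG$ is a formal group. By Nakayama's lemma, the nonconstant monomials in the $y_i$ therefore span the $A$-module $I$, and those of degree at least $2$ span $I^2$.

Take a monomial of degree at least $2$ and weight $q^{-i}$, and apply the substitutions $y_{j+1}^q\mapsto c_jy_j$ as long as possible. Each one lowers the degree and preserves the weight. We end with a multiple of a nonconstant monomial whose exponents are all less than $q$. By expansion in base $q$, such monomials have the weights $1,\dots,N$, each exactly once. So the final monomial is $y_i$, and the last substitution was $y_{i+1}^q\mapsto c_iy_i$. The part of $I^2$ of weight $q^{-i}$ is thus $c_iAy_i$, and that of $I/I^2$ is isomorphic to $A/c_iA$.

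Comparing annihilators gives $c_iA=x_iA$. Since $x_i$ is a nonzerodivisor, $c_i\in x_iA^*$. Finally, combining the relations $y_{i+1}^{q^{i+1}}=c_i^{q^i}y_i^{q^i}$ for $0\le i\le d$ gives
\[
y_0^{q^{d+1}}=c_0c_1^q\cdots c_d^{q^d}\,y_0,
\]
and $y_0$ is invertible on $\Sigma^1$.
\end{proof}

\section{The global equation}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thB}]
By the hypothesis and \eqref{type}, we can write $\ord_s(w)=q^{i(s)}+Nk_s$ with $k_s\in\Z$, for every vertex $s$. By (b), $E=\sum_sk_sY_s$ is a Cartier divisor on $\Hf$, with equation $g=\prod_ix_i^{k_{s_i}}$ on $\Spf\hat A_\sigma$. Put
\[
\Mf=\Lf_0(-E)\subset\Lf_0[1/\varpi].
\]
Its sections are functions of weight $1$ on $\Sigma^1$. On an open subset $\Spf A$ as in Proposition~\ref{local}, it is generated by $gy_0$. By \eqref{mono} and Lemma~\ref{order},
\[
(gy_0)^N\in A^*\cdot\prod_ix_i^{q^i+Nk_{s_i}}=A^*\cdot w.
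\]
Hence $m_1\otimes\dots\otimes m_N\mapsto m_1\cdots m_N/w$ is an isomorphism $\Mf^{\otimes N}\to\Of_{\Hf}$. Proposition~\ref{rigid} now gives a function $t$ of weight $1$ on all of $\Sigma^1$ with $t^N=w$. It defines a $\mu_N$-equivariant map $\Sigma^1\to\HH^d_\Kb(w^{1/N})$ over $\HH^d_\Kb$, and a map of torsors is an isomorphism.
\end{proof}

\subsection{The function \texorpdfstring{$u$}{u}}

On $\bar U_{n,\Kb}$, a function $1+h$ with $|h|\le|\varpi|$ is an $N$-th power, by the binomial series. So is any constant in $\OC_K^*$. Another choice of $S_n$ multiplies $u_n$ by factors of these two kinds, so condition \eqref{cong} does not depend on the choice. Rescaling the representatives by units, inductively on $n$, we may thus assume that each $b\in S_{n+1}$ is congruent modulo $\varpi^{n+1}$ to an element $b'\in S_n$.

\begin{lem}\label{exist}
Put $\rho_n=u_{n+1}/u_n^{N+1}$. The product $u_\infty=u_0\prod_{n\ge0}\rho_n$ converges to an invertible function on $\HH^d_\Kb$ which satisfies \eqref{cong}. If $\HH_s\subset\bar U_{n,\Kb}$, then $\ord_s(u_\infty)\equiv\ord_s(u_n)\pmod N$.
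\end{lem}

\begin{proof}
The fibres of $b\mapsto b'$ have $q^d$ elements, so $\rho_m=\prod_{b\in S_{m+1}}(l_b/l_{b'})^{q^{m+1}}$. For $m\ge n$, the definition of $\bar U_n$ gives $|\rho_m-1|\le|\varpi|^{m+1-n}$ on $\bar U_n$. The product therefore converges there, and
\[
u_\infty=u_n\,(u_0\cdots u_{n-1})^{-N}\prod_{m\ge n}\rho_m .
\]
The last product has the form $1+h$ with $|h|\le|\varpi|$. All the assertions follow.
\end{proof}

\begin{lem}\label{count}
For every lattice $M\supset\Lambda$ we have $\ord_{[M]}(\varpi u_\infty^{q-1})\equiv[M:\Lambda]\pmod N$.
\end{lem}

\begin{proof}
Choose $n\ge0$ with $\varpi^nM\subset\Lambda$. Then $0\le v_M(a)\le n$ for all unimodular $a$. So $\HH_{[M]}\subset\bar U_{n,\Kb}$ by \eqref{tube}, and Lemma~\ref{exist} allows us to replace $u_\infty$ by $u_n$.

Let $R$ be the set of unimodular vectors modulo $\varpi^{n+1}\Lambda$. The function $v_M$ is well defined on $R$. It is constant on the fibres of $R\to\PP^d(\OC_K/\varpi^{n+1})$, each of which has $(q-1)q^n$ elements. The denominator $z_0$ occurs in $u_n^{q-1}$ with exponent $|R|=Nq^{n(d+1)}$, so it contributes nothing modulo $N$. Thus \eqref{tube} gives
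\[
\ord_{[M]}(u_n^{q-1})\equiv\sum_{a\in R}v_M(a)=\sum_{k=1}^n\#\{a\in R:\ a\in\varpi^kM\}\pmod N.
\]
Put $\nu_k=[\Lambda\cap\varpi^kM:\varpi^{n+1}\Lambda]$ for $0\le k\le n$. The vectors of $\Lambda\cap\varpi^kM$ that are not unimodular form the lattice $\varpi(\Lambda\cap\varpi^{k-1}M)$. So the $k$-th term of the last sum is $\nu_k-\nu_{k-1}/q^{d+1}$, which is congruent to $\nu_k-\nu_{k-1}$. Modulo $N$, the sum telescopes to
\[
\nu_n-\nu_0=q^{d+1}[M:\Lambda]-q^{(n+1)(d+1)}\equiv[M:\Lambda]-1 .
\]
Adding $\ord_{[M]}(\varpi)=1$ gives the result.
\end{proof}

\subsection{End of the proof and a consequence}

\begin{proof}[Proof of Theorem~\ref{thA}]
The function $u_\infty$ satisfies \eqref{cong}. By Lemma~\ref{count} and Theorem~\ref{thB},
\[
\Sigma^1\cong\HH^d_\Kb\big((\varpi u_\infty^{q-1})^{1/N}\big),
\]
and we extend scalars to $L$.

Let $u\in\Of^*(\HH^d_L)$ be any solution of \eqref{cong}. For each $n$, the set of $\tilde N$-th roots of $u/u_\infty$ on $\bar U_{n,L}$ is nonempty. It is finite, because an affinoid has finitely many connected components. An inverse limit of nonempty finite sets is nonempty, so $u=u_\infty h^{\tilde N}$ for some $h\in\Of^*(\HH^d_L)$. Then $u^{q-1}=u_\infty^{q-1}h^N$, and $u$ gives the same torsor as $u_\infty$. For $L=C$, the factor $\varpi$ is an $N$-th power and can be dropped.
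\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
In the notation of Proposition~\ref{local}, we have $(y_0\cdots y_d)^{q-1}=c_0\cdots c_d\in\varpi A^*$ on $\Sigma^1$. Multiplication of functions, followed by division by $\varpi$, is therefore an isomorphism $(\Lf_0\otimes\dots\otimes\Lf_d)^{\otimes(q-1)}\to\Of_{\Hf}$. Since $q-1$ divides $N$, Proposition~\ref{rigid} provides a global generator of $\Lf_0\otimes\dots\otimes\Lf_d$.
\end{proof}

\end{document}
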